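\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Rc}{Rc}
\DeclareMathOperator{\Sc}{S}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Hess}{Hess}
\newcommand{\RenV}{\mathrm{RenV}}
\newcommand{\Mbar}{\overline{M}}
\newcommand{\gbar}{\overline{g}}
\newcommand{\del}{\partial}
\newcommand{\vep}{\varepsilon}
\newcommand{\calO}{\mathcal O}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{maintheorem}{Theorem}

\begin{document}

\title[Renormalized volume along Ricci flow]{An elementary proof of the variation formula \\ for the renormalized volume of APEs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
\noindent We give a short proof of the theorem of Bahuaud, Mazzeo and Woolgar that normalized Ricci flow preserves asymptotically Poincar\'e-Einstein metrics and satisfies
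\[
\frac{d}{dt}\RenV(M^n,g(t))=-\int_M\big(\Sc(g(t))+n(n-1)\big)\,dV_{g(t)},
\]
together with their second variation formula. Gronwall's inequality at each boundary point shows that the flow does not change the compactified metric below order $n$. For any two metrics this close, the difference of renormalized volumes is the convergent integral of the difference of volume forms. Both formulas then follow by differentiating an integral over a compact manifold.
\end{abstract}

\maketitle

\section{Introduction}

\noindent A Poincar\'e-Einstein manifold has infinite volume, but one can extract a finite number from it by cutting off the end along suitable hypersurfaces and discarding the divergent terms. This is the renormalized volume $\RenV$, which arose in the AdS/CFT correspondence \cite{HS,Gr}. Bahuaud, Mazzeo and Woolgar \cite{BMW} found how it varies under Ricci flow for metrics which are Einstein only asymptotically. The purpose of this note is to reduce their theorem to the computation familiar from closed manifolds.

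Let $M^n$, $n\ge2$, be the interior of a compact connected manifold with boundary $\Mbar$, and let $x$ be a boundary defining function. A metric $g$ on $M$ is \emph{asymptotically hyperbolic} (AH) if $\gbar=x^2g$ is a smooth metric on $\Mbar$ with $|dx|_{\gbar}=1$ along $\del M$. Its \emph{conformal infinity} is the conformal class of $\gbar|_{T\del M}$. It is \emph{asymptotically Poincar\'e-Einstein} (APE) if, in addition,
\[
|E(g)|_g=\calO(x^n),\qquad\text{where }E(g):=\Rc(g)+(n-1)g .
\]
The normalized Ricci flow is
\begin{equation}\label{flow}
\del_tg=-2E(g),\qquad g(0)=g^0,\qquad t\in[0,T).
\end{equation}
As in \cite{BMW}, we work with conformally compact solutions: $x^2g(t)$ is a family of metrics on $\Mbar$ which is smooth on $\Mbar\times[0,T)$. For every AH metric $g^0$ such a solution exists for some $T>0$ \cite{Bahuaud}; see also \cite{Ammar}. Since complete solutions of bounded curvature are determined by their initial data \cite{CZ}, each of them starting at $g^0$ is of this kind on an initial time interval.

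\begin{maintheorem}\label{ThmA}
If $g^0$ is APE and $g(t)$ solves \eqref{flow}, then for every $t\in[0,T)$ the metric $g(t)$ is APE and has the same conformal infinity as $g^0$.
\end{maintheorem}

The definition of $\RenV$, recalled in \S3, uses a representative of the conformal infinity. We choose one arbitrarily and use it for all $t$. For APE metrics in even dimensions the choice does not affect $\RenV$ \cite{Gr,BMW}, but we shall not need this fact. The main result is the following.

\begin{maintheorem}\label{ThmB}
Let $g(t)$ be as in Theorem \ref{ThmA}, and set $f=\tr^gE=\Sc+n(n-1)$, where $\Sc$ is the scalar curvature. Then $\RenV(M,g(t))$ is a smooth function of $t\in[0,T)$, and
\begin{align}
\frac{d}{dt}\RenV(M,g(t))&=-\int_Mf\,dV_{g(t)},\label{first}\\
\frac{d^2}{dt^2}\RenV(M,g(t))&=-\int_M\big(2|E|^2-2(n-1)f-f^2\big)\,dV_{g(t)}\label{second}\\
&=-\int_M\Big(2|Z|^2-\frac{n-2}{n}f^2-2(n-1)f\Big)\,dV_{g(t)}.\notag
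\end{align}
Here $Z$ is the trace-free Ricci tensor, and all the integrals converge absolutely.
\end{maintheorem}

Monotonicity is a standard consequence.

\begin{maintheorem}\label{ThmC}
Suppose in addition that $f\ge0$ at $t=0$. Then $f\geq0$ for all $t$, and $\RenV(M,g(t))$ is nonincreasing. It is strictly decreasing unless $g^0$ is Einstein and $g(t)\equiv g^0$.
\end{maintheorem}

These theorems are due to \cite{BMW}, where the last two are stated for even $n$. There, Theorem \ref{ThmA} rests on a weighted parabolic estimate of Qing, Shi and Wu \cite{QSW}, which in turn uses Shi's curvature estimates and a maximum principle for noncompact manifolds. To reach \eqref{first}, the Fefferman-Graham expansion is extended to APE metrics and the volume is rewritten by Riesz regularization, following Albin \cite{Albin}. The special defining function of $g(t)$ is then differentiated in $t$ and expanded inductively, in order to show that a residue vanishes. The sequel \cite{BMW2} treats a larger class of metrics, again by Riesz regularization, after detailed parity computations.

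The proof below uses none of these tools. It has two steps.
\begin{enumerate}
\item Along the flow, $|g(t)-g^0|_{g^0}=\calO(x^n)$ (Proposition \ref{jet}).
\item For any two AH metrics with $|g'-g|_g=\calO(x^n)$, the renormalized volumes differ by $\int_M(dV_{g'}-dV_g)$ (Proposition \ref{compare}).
\end{enumerate}
The idea behind the first step, that boundary Taylor coefficients obey ordinary differential equations in $t$, comes from Balehowsky and Woolgar \cite[Proposition 3.1]{BW} and is also used in \cite{BMW2}. Those papers compute the equations explicitly. We compare $g(t)$ with $g^0$ itself, and then a Lipschitz bound suffices. The integral in the second step is the relative volume of Brendle and Chodosh \cite{BC}, whose monotonicity under Ricci-DeTurck flow near a strictly stable Einstein metric was proved by Hu, Ji and Shi \cite{HJS}. We identify it with the change in $\RenV$ by one application of the Cauchy-Schwarz inequality, which replaces \cite[Lemma 3.1]{BMW}.

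Section 2 contains the first step and Theorem \ref{ThmA}. Section 3 contains the second step and Theorems \ref{ThmB} and \ref{ThmC}. Some byproducts are noted in \S4.

\section{The evolution of the boundary jet}

\noindent Fix any boundary defining function $x$, independent of $t$, and write $\gbar=x^2g$. The conformal transformation law for the Ricci tensor \cite[Theorem 1.159]{Besse} reads
\[
x^2E(g)=x^2\Rc(\gbar)+x\big((n-2)\Hess_{\gbar}x+(\Delta_{\gbar}x)\,\gbar\big)+(n-1)\big(1-|dx|^2_{\gbar}\big)\gbar .
\]
We need only one feature of this formula: each derivative of $\gbar$ comes with a factor of $x$. More precisely, in a coordinate chart of $\Mbar$ let
\[
Du=\big(u_{ij},\ x\,\del_lu_{ij},\ x^2\,\del_l\del_mu_{ij}\big)
\]
for a symmetric $2$-tensor $u$. Since $\Rc(\gbar)$ is a sum of terms linear in $\del^2\gbar$ and terms quadratic in $\del\gbar$, while $\Hess_{\gbar}x$ is affine in $\del\gbar$, at each point $p$ we have
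\begin{equation}\label{F}
x^2E(g)=F(p,D\gbar).
\end{equation}
Here $F$ is a polynomial in $D\gbar$ and $\gbar^{-1}$ whose coefficients are smooth in $p$ up to $\del M$. Note also that $|E|_g=|x^2E|_{\gbar}$, so the APE condition says that the components of \eqref{F} are $\calO(x^n)$.

\begin{prop}\label{jet}
If $g^0$ is APE and $g(t)$ solves \eqref{flow}, then
\[
\gbar(t)=\gbar(0)+x^na(t)
\]
for a tensor $a$ which is smooth on $\Mbar\times[0,T)$.
\end{prop}

\begin{proof}
Put $h=\gbar(t)-\gbar(0)$. We estimate on a compact coordinate neighborhood of a boundary point and a compact time interval $[0,\tau]$. There the arguments of $F$ stay in a compact set, on which $F$ is Lipschitz. Since $\del_th=-2F(p,D\gbar(0)+Dh)$ and $F(p,D\gbar(0))=\calO(x^n)$,
\begin{equation}\label{lip}
|\del_th|\le C\big(|Dh|+x^n\big).
\end{equation}

Suppose that $h=x^ka$ with $a$ smooth on $\Mbar\times[0,T)$ and $0\le k<n$. This holds trivially for $k=0$. The Leibniz rule gives $|Dh|\le Cx^k(|a|+x)$, because every term containing a derivative of $a$ carries at least $k+1$ factors of $x$. Divide \eqref{lip} by $x^k$ and let $x\to0$ to get
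\[
|\del_ta|\le C|a|\qquad\text{on }\del M .
\]
As $a=0$ at $t=0$, Gronwall's inequality shows that $a$ vanishes on $\del M\times[0,T)$. Thus $a/x$ is smooth, and we may replace $k$ by $k+1$. After $n$ steps we are done.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmA}]
Along $\del M$ we have $\gbar(t)=\gbar(0)$, so $g(t)$ is AH with the same conformal infinity as $g^0$. It is APE because the flow equation gives
\begin{equation}\label{Edecay}
x^2E(g(t))=-\tfrac12\,\del_t\gbar=-\tfrac12\,x^n\,\del_ta .\qedhere
\end{equation}
\end{proof}

\section{Renormalized volume and its variation}

\noindent Let $g$ be AH and let $g_0$ represent its conformal infinity. By a lemma of Graham and Lee \cite{GL} (see also \cite[Lemma 2.1]{Gr}), there is a defining function $x$, unique near $\del M$, with
\[
x^2g|_{T\del M}=g_0,\qquad |d\log x|_g=1\ \text{ near }\del M .
\]
It is called \emph{special}, and its $\gbar$-gradient lines define a collar in which $g=x^{-2}(dx^2+\hat g_x)$. Since $x^ndV_g$ is smooth on $\Mbar$, Taylor's theorem gives
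\begin{equation}\label{def}
\Vol_g\{x>\vep\}=\sum_{j=1}^{n-1}c_j\,\vep^{-j}+L\log\frac1\vep+\RenV(M,g)+o(1)
\end{equation}
as $\vep\to0$. This expansion defines $\RenV(M,g)$.

The next statement involves neither the flow nor the Einstein condition.

\begin{prop}\label{compare}
Let $g$ and $g'$ be AH metrics with $|g'-g|_g=\calO(x^n)$, and use the same representative $g_0$ for both. Then the coefficients $c_j$ and $L$ of the two metrics agree, and
\begin{equation}\label{diff}
\RenV(M,g')-\RenV(M,g)=\int_M(dV_{g'}-dV_g),
\end{equation}
where the integral converges absolutely.
\end{prop}

\begin{proof}
Let $x$ and $x'$ be the special defining functions of $g$ and $g'$. The ratio $x'/x$ is smooth and positive on $\Mbar$. It equals $1$ on $\del M$, since $x^2g'$ and $(x')^2g'$ both induce $g_0$.

In the collar of $g$, the vector field $x\del_x$ has $g$-length $1$, and hence $g'$-length at most $1+Cx^n$. Since $|d\log x'|_{g'}=1$ near $\del M$, the Cauchy-Schwarz inequality gives $x\del_x\log x'\le1+Cx^n$ there, that is,
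\[
\del_x\log(x'/x)\le Cx^{n-1}.
\]
Integrating from the boundary, we find $\log(x'/x)\le Cx^n$. Exchanging $g$ and $g'$ gives $\log(x/x')\le C(x')^n$. Hence
\begin{equation}\label{close}
x'-x=\calO(x^{n+1}).
\end{equation}

If a point lies in exactly one of the sets $\{x>\vep\}$ and $\{x'>\vep\}$, then $\vep$ lies between $x$ and $x'$ at that point. Thus $x$ is comparable to $\vep$, and by \eqref{close} the point lies in the shell $|x-\vep|\le C\vep^{n+1}$. On this shell $dV_{g'}\le C\vep^{-n}\,dx\,dV_{g_0}$, so its volume is $\calO(\vep)$. Therefore
\[
\Vol_{g'}\{x'>\vep\}-\Vol_g\{x>\vep\}=\int_{\{x>\vep\}}(dV_{g'}-dV_g)+\calO(\vep).
\]
Now $dV_{g'}-dV_g=\calO(x^n)\,dV_g$ is a bounded density on $\Mbar$, so the right side converges to the integral in \eqref{diff}. The divergent terms of the two expansions \eqref{def} on the left must then cancel, and the constant terms give \eqref{diff}.
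\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmB}]
Proposition \ref{jet} lets us apply Proposition \ref{compare} to $g^0$ and $g(t)$ for each fixed $t$. Thus
\begin{equation}\label{main}
\RenV(M,g(t))=\RenV(M,g^0)+\int_M(dV_{g(t)}-dV_{g^0}).
\end{equation}
Let $x$ again be a fixed defining function. Taking the $\gbar$-trace of \eqref{Edecay} shows that $x^{-n}f$ is smooth on $\Mbar\times[0,T)$. So is the density
\[
\del_t\,dV_{g}=\tfrac12\tr^g(\del_tg)\,dV_g=-f\,dV_{g}=-(x^{-n}f)\,dV_{\gbar}.
\]
Since $\Mbar$ is compact, we may differentiate \eqref{main} under the integral sign as often as we like. One differentiation gives \eqref{first}.

For the second, recall the evolution of scalar curvature \cite{Ham}, which in our normalization is $\del_t\Sc=\Delta\Sc+2|\Rc|^2+2(n-1)\Sc$. Substituting $\Rc=E-(n-1)g$ turns it into
\begin{equation}\label{scalar}
\del_tf=\Delta f+2|E|^2-2(n-1)f .
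\end{equation}
Hence
\[
\del_t(f\,dV_g)=\big(\Delta f+2|E|^2-2(n-1)f-f^2\big)\,dV_g ,
\]
and each term in the parentheses is $\calO(x^n)$. The Laplacian integrates to zero by the divergence theorem, because $|df|_g=x|df|_{\gbar}=\calO(x^n)$ while $\{x=\vep\}$ has area $\calO(\vep^{1-n})$. This proves the first line of \eqref{second}. The second follows from $|E|^2=|Z|^2+f^2/n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmC}]
We use the maximum principle, as in \cite{BW,BMW}. By \eqref{scalar}, the function $u=e^{2(n-1)t}f$ satisfies $(\del_t-\Delta)u\ge0$. For $\delta>0$ and $\tau<T$, the minimum of $u+\delta t$ on $\Mbar\times[0,\tau]$ therefore cannot occur in $M\times(0,\tau]$. Since $u\ge0$ at $t=0$ and $u=0$ on $\del M$, letting $\delta\to0$ gives $f\ge0$. Monotonicity follows from \eqref{first}.

If the right side of \eqref{first} vanishes at some $t_1>0$, then $f\equiv0$ at that time. By the strong maximum principle $f\equiv0$ for $t\le t_1$, and then \eqref{scalar} forces $E\equiv0$ for $t\le t_1$. So $g^0$ is Einstein, and $g(t)\equiv g^0$ by uniqueness \cite{CZ}.
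\end{proof}

\section{Discussion}

\noindent The parity of $n$ played no part above. When $n$ is odd, $\RenV$ depends in general on the representative $g_0$, but \eqref{main} shows that its change along the flow does not. The coefficient $L$ in \eqref{def} is then the conformal anomaly, and Proposition \ref{compare} recovers the result of \cite{BMW} that it is constant in $t$.

One can also read off what happens to the normal form. Let $x_t$ be the special defining function of $g(t)$, and let $x=x_0$. By \eqref{close} and smoothness, both $dx_t-dx$ and $x_t^2g(t)-x^2g^0$ have components of size $\calO(x^n)$. The gradient fields defining the two collars therefore differ by $\calO(x^n)$. It follows that the collar maps differ by $\calO(x^{n+1})$, and their differentials by $\calO(x^n)$. So the Taylor coefficients $g_0,\dots,g_{n-1}$ of $\hat g_x$ are all independent of $t$. This includes the trace-free part of $g_{n-1}$, which is allowed to vary in \cite[Theorem 2.5]{BMW}.

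Finally, the method uses the full APE decay. If the metrics in Proposition \ref{compare} agreed only up to $\calO(x^{n-1})$, the shell between the two cutoffs could have volume of order one and the integral in \eqref{diff} could diverge. In particular, our argument does not cover the wider class of \cite{BMW2}, for which the integral in \eqref{first} must itself be renormalized.

\end{document}
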